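\documentclass[aps,prl,preprint]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{Quantum echoes and the measurement of horseshoes with lobes smaller than a Planck cell}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The train of quantum echoes is derived, with an error bound, for a
family of open billiards with a large stable island and a ternary
horseshoe. The result is uniform from vanishing horseshoe lobes to
lobes covering many Planck cells. Once the lobes are smaller than a
Planck cell, the echo period no longer measures the horseshoe. It is
then set by the wave number $k$ and shortens according to a universal
law. Mode conversion still yields the exact level of development, and
lowers the resolvable lobe area from order $k^{-1}$ to order
$k^{-3/2}$. An estimate without fitted parameters is consistent with
the periods seen in the microwave experiment.
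\end{abstract}
\maketitle

Open billiards are a standard testing ground for the inverse problem of
chaotic scattering, in which one infers the trapped dynamics from the
outgoing signal. Jung, Mej\'{\i}a-Monasterio, Merlo and Seligman
\cite{jung1,jung2} predicted that a scatterer with a large stable island
answers a short pulse with a train of echoes. For a symmetric ternary
horseshoe with development parameter $\beta=3^{-N}$ they estimated the
period as
\begin{equation}
T=\tau\,(2N+3/2), \label{old}
\end{equation}
where $\tau$ is the return time to the surface of section. They also
noted that tunneling shifts the quantum period. Dembowski \textit{et
al.} \cite{demb} observed the echoes in a microwave billiard. The period
fell from $4.2$ to $3.3\,$ns, which was explained qualitatively, and
Eq.~(\ref{old}) gave $N=7.1\pm1.3$ against the classical value 8.
Several parts of a quantitative theory exist. Barrier-top scattering is
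understood for the integrable one-dimensional double barrier
\cite{fujiie}, for orbits homoclinic to equilibria \cite{bony} and for
single necks \cite{drew,hales}. So are recurrences at logarithmic times
\cite{paul,lablee} and the decomposition of a signal into multiple
reflections \cite{correia}. Separatrix maps have been quantized
\cite{bubner,iomin}, and mode conversion by a wall has been treated
semiclassically \cite{zaitsev}. A crossover at lobe areas of one Planck
cell was conjectured in \cite{mmp} and studied numerically for closed
systems in \cite{michler}. To our knowledge, none of these works gives
the echoes of a chaotic billiard, or a controlled way to extract $N$
from them.

Here we obtain both for a family of billiards in which the instability
of the necks and the shape of the lobes can be chosen freely. We begin
with the geometry and the surface of section, and express $N$ through
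the lobe area. We then state and prove the formula for the scattered
wave. After discussing two of its consequences we invert it, and finally
we turn to the experiment. Only that last comparison rests on
uncontrolled approximations.

We use elliptic coordinates $X+iY=\sin(x+iy)$, with line element
$\rho\,(dx^2+dy^2)$ and $\rho=\cos^2x+\sinh^2y$, and set the wave speed
to one. The billiard is the bent channel
\begin{equation}
|x|<3,\qquad \cosh y_1<\cosh y<\cosh y_2+\tfrac12\delta\,g(\xi),
\label{geo}
\end{equation}
with $y>0$, $0<y_1<y_2$ and $\xi={\rm artanh}(\sin x)$. The fixed
function $g$ is smooth, even and of compact support, $\delta\ge0$ is
small, and the deformation is applied only for $|x|<\pi/2$. As in
\cite{demb} there is a stable orbit in the middle and an unstable one in
each neck, here at $x=\pm\pi/2$. We define
\[
\sigma(y)=\cosh y-\cosh y_1,\qquad
\eta(y)=\int_{y_1}^y\frac{dy'}{\sinh y'},
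\]
and $\ell=2\sigma(y_2)$, $u=2\eta(y_2)$, $\lambda=u/\ell$.

For $\delta=0$ the rays obey $p_x^2+p_y^2=\rho$ and conserve
$I=(p_x^2-\cos^2x)/2$. In the rescaled time $\int dt/\rho$ the
coordinate $x$ moves as a pendulum. Its oscillations, $I<0$, form the
island, and their half period approaches $\ln(8/|I|)$ as $I\to0$. On the
separatrix $\xi$ and $\eta$ change at unit rate, so $\xi$ advances by
$u$ between two hits of the inner wall. Hence the neck orbits have
length $\ell$, multiplier $e^u$ and Lyapunov exponent $\lambda$. Over a
half period $\cos^2x$ integrates to 2, while $\sinh^2y$ has the mean
$1/\lambda$. The period in real time near the separatrix is therefore
\begin{equation}
T_{\rm cl}(I)=\frac2\lambda\ln\frac{A}{|I|},\qquad A=8e^{2\lambda}.
\label{tcl}
\end{equation}

We take the surface of section on the inner wall. Let $v$, with
$|v|\le u/2$, be the value of $\xi$ at the hit nearest to the middle,
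counted in the direction of motion. On the separatrix
$dx\,dp_x=dv\,dI$. To first order the deformed wall has the slope
$\delta g'(\xi)/(2\sinh y_2\cos x)$, and a reflection there changes $I$
by $\delta g'(\xi)$. Adding the reflections of one traversal gives the
separatrix map \cite{chirikov}
\begin{equation}
I'=I+W'(v),\qquad v'=v-\ln(8/|I'|)+Mu, \label{map}
\end{equation}
with the Melnikov potential \cite{delshams}
\begin{equation}
W(v)=\delta\sum_{j=-\infty}^{\infty}g(v-u/2-ju). \label{W}
\end{equation}
The ray escapes if $I'>0$. Otherwise it is back in the middle after $M$
hits. For $|I'|$ of order $\delta$ the errors are $O(\delta^2)$ in $I'$
and $O(\delta|\ln\delta|)$ in $v'$. By a partition of unity, $W/\delta$
can be any smooth even function of period $u$.

For explicit formulas we use the harmonic case
$W=(\Phi/2)\cos(2\pi v/u)$, where $\Phi\propto\delta$ is the lobe area.
Let $N$ be the smallest $M$ for which the lobe of captured rays meets
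the lobe of escaping rays. It identifies the first pair of intersecting
tendrils, and is thus the integer level in $\beta=3^{-N}$, up to a fixed
offset in the numbering of tendrils. We compute it in the manner of
Rom-Kedar \cite{romkedar}. At the depth $|I'|=(\pi\Phi/u)\cos\chi$ the
two lobes are the intervals $|v-u/4|<u\chi/2\pi$ and
$|v'+u/4|<u\chi/2\pi$. By Eq.~(\ref{map}) they meet if
\[
\left|M+\frac12-\frac1u\ln\frac{8u}{\pi\Phi\cos\chi}\right|
<\frac\chi\pi
\]
for some $0<\chi<\pi/2$. The lower bound on $M$ is smallest at
$\tan\chi=u/\pi$ and diverges as $\chi\to\pi/2$. As $\delta\to0$,
\begin{equation}
N=\lfloor\nu+o(1)\rfloor,\qquad
\nu=\frac1u\ln\frac{8u\sqrt{\pi^2+u^2}}{\pi^2\Phi}
-\frac1\pi\arctan\frac u\pi+\frac12. \label{N}
\end{equation}

A wave with time dependence $e^{-ikt}$ vanishes on the boundary and
satisfies
\begin{equation}
L\psi\equiv[\partial_x^2+\partial_y^2+k^2\rho+ik\mu(x)]\psi=f.
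\label{helm}
\end{equation}
We work near $k_0=2\pi m_0/\ell$ with a large integer $m_0$. Absorbers
make the billiard open. They are described by $\mu=\mu_0(x)\ln k_0$,
where $\mu_0\ge0$ is smooth, even and supported in $5/2<|x|<3$, with
$\int\mu_0\,dx/|2\cos x|\ge1$ at each end. With $s=|x|-\pi/2$, the waves
running away from a neck ($+$) and toward it ($-$) are
\begin{gather}
e_m^\pm=\frac{e^{\pm i\varphi_m(s)}}{\sqrt{|\sin s|}}\,Y_m(y),\qquad
Y_m=\frac{\sin(k\sigma-\epsilon_m\eta)}{\sqrt{\sinh y}},\nonumber\\
\varphi_m=k(1-\cos s)+\epsilon_m\ln|\tan(s/2)|,\qquad
\epsilon_m=\frac{k\ell-2\pi m}{u}. \label{modes}
\end{gather}
The $Y_m$ vanish on the undeformed walls, and
$\int Y_mY_{m'}dy=(u/4)\delta_{mm'}+O(1/k_0)$ for the modes used below.
We introduce diagonal matrices $\mathsf t$ and $\mathsf r$ with entries
\begin{equation}
\mathsf t_m=\frac{(8k)^{i\epsilon_m}}{\sqrt{2\pi}}\,
\Gamma(\tfrac12-i\epsilon_m)\,e^{\pi\epsilon_m/2},\qquad
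\mathsf r_m=-ie^{-\pi\epsilon_m}\mathsf t_m, \label{tr}
\end{equation}
and a matrix $K_{m'm}=K_{m'-m}=K_{m-m'}$ through
\begin{equation}
e^{ikW(v)}=\sum_jK_j\,e^{-2\pi ijv/u}. \label{K}
\end{equation}

Put $\kappa=k_0^{-1/24}$ and $\Lambda=\kappa^{-3}=k_0^{1/8}$. These
exponents are not optimized. All matrices are restricted to
$|m-m_0|\le\Lambda$, and we assume
\begin{equation}
0\le k_0\delta\le1/\kappa,\qquad {\rm Im}\,k=\kappa,\qquad
|{\rm Re}\,k-k_0|\le\Lambda. \label{range}
\end{equation}
The incoming amplitudes $a_m$ form a unit vector supported in
$|m-m_0|\le\Lambda/4$. They are launched by the source
$f=[L,\theta]\sum a_me_m^-$, where $\theta(x)$ rises smoothly from 0 to
1 within $-5/2<x<-9/4$. Our main result is the following. \emph{In the
strips $2<|x|<9/4$ the solution of Eq.~(\ref{helm}) equals
$\sum(a_me_m^-+b^L_me_m^+)$ on the left and $\sum b^R_me_m^+$ on the
right, with}
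\begin{gather}
b^L=\mathsf r\,a+\sum_{n\ \rm odd}S_na,\qquad
b^R=\sum_{n\ \rm even}S_na,\nonumber\\
S_n=e^{2ik(n+1)}\,\mathsf t\,K(\mathsf rK)^n\,\mathsf t,\qquad n\ge0,
\label{main}
\end{gather}
\emph{up to an error of $L^2$ norm $O(k_0^{-1/2})$, uniformly in the
range (\ref{range}).}

Here $S_0$ is the prompt transmission and $S_n$ is the $n$th echo.
Successive echoes leave on opposite sides, which is the counter phase
seen in \cite{demb}. A pulse is a superposition along
${\rm Im}\,k=\kappa$. By Parseval's identity the same error bound holds
for it in the time domain, in mean square with the weight
$e^{-2\kappa t}$. It therefore covers times up to $1/\kappa$, and a
number of echoes that grows as a power of $k_0$.

For the proof we construct an approximate solution and bound its
distance from the true one. We start with the size of the amplitudes.
For real $k$,
\begin{equation}
|\mathsf t_m|^2=1-|\mathsf r_m|^2=P(\epsilon_m),\qquad
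P(\epsilon)=(1+e^{-2\pi\epsilon})^{-1}. \label{P}
\end{equation}
In the range (\ref{range}) we have $\epsilon_m=O(\Lambda)$ and
${\rm Im}\,\epsilon_m=\kappa/\lambda$. Between this line and the real
axis the digamma function obeys
${\rm Re}\,\Psi(\frac12-i\epsilon)\le\ln\Lambda+O(1)$. Thus, for large
$k_0$,
\[
|\mathsf t_m|,\ |\mathsf r_m|\le
e^{-(\kappa/\lambda)[\ln(k_0/\Lambda)-O(1)]}\le e^{-\kappa}.
\]
Also $\|e^{2ik}K\|\le1$. The equations
\begin{equation}
c^+=\mathsf t\,a+\mathsf r\,e^{2ik}Kc^-,\qquad
c^-=\mathsf r\,e^{2ik}Kc^+ \label{c}
\end{equation}
are therefore solved by convergent series of norm $O(1/\kappa)$.
Equation~(\ref{main}) is the same as $b^R=\mathsf t\,e^{2ik}Kc^+$ and
$b^L=\mathsf r\,a+\mathsf t\,e^{2ik}Kc^-$. For each of these vectors the
sum of the moduli of the entries is $O(B)$, with
$B=\Lambda^{1/2}/\kappa$.

Call a quantity negligible if it is smaller than every power of
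$1/k_0$. Integration by parts gives $K_j=O((\kappa|j|)^{-p})$ for all
$p$, so entries with $|j|>\kappa^{-3/2}$ are negligible. So are the
terms of the series with $n>\kappa^{-5/4}$. The remaining terms shift
$m$ by $O(\kappa^{-11/4})=o(\Lambda)$. All vectors are thus negligible
for $|m-m_0|>\Lambda/2$, and restricting $K$ has a negligible effect.

Near a neck we use a comparison equation \cite{olver}. For
$\epsilon=\epsilon_m$ the smooth odd function
\[
\zeta(s)=2\sin\frac s2-\frac{\epsilon}{2k}\,
\frac{\ln\cos(s/2)}{\sin(s/2)}
\]
satisfies
$(k^2\zeta^2+2k\epsilon)\zeta'^2=k^2\sin^2s+2k\epsilon+O(\Lambda^2)$.
If $Z''+(k^2\zeta^2+2k\epsilon)Z=0$, then $U=\zeta'^{-1/2}Z(\zeta)$
solves
\begin{equation}
U''+[k^2\sin^2s+2k\epsilon+O(\Lambda^2)]\,U=0. \label{U}
\end{equation}
We take for $Z$ the parabolic cylinder function
$D_\alpha(e^{-i\pi/4}\sqrt{2k}\,\zeta)$ with $\alpha=i\epsilon-\frac12$,
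and use two standard facts \cite{dlmf}:
\begin{gather*}
D_\alpha(-\omega)=e^{i\pi\alpha}D_\alpha(\omega)+
\frac{\sqrt{2\pi}\,e^{i\pi(\alpha+1)/2}}{\Gamma(-\alpha)}
D_{-\alpha-1}(i\omega),\\
D_\alpha(\omega)=\omega^\alpha e^{-\omega^2/4}
\left[1+O\left(\frac{1+|\alpha|^2}{|\omega|^2}\right)\right].
\end{gather*}
The second holds, with the corresponding formula for the derivative,
when $|\arg\omega|\le\pi/3$ and $1+|\alpha|^2\ll|\omega|^2$. At fixed
$s>0$,
\[
\tfrac12k\zeta^2+\epsilon\ln(\sqrt{2k}\,\zeta)
=\varphi_m+\tfrac12\epsilon\ln8k+O(\Lambda^2/k_0).
\]
After normalization, $UY_m$ thus equals $e_m^-+\mathsf r_me_m^+$ at
fixed $s<0$ and $\mathsf t_me_m^+$ at fixed $s>0$. The errors are
$O(\Lambda^2/k_0)$ in the function and $O(\Lambda^2)$ in its $s$
derivative. The reflection $s\to-s$ gives incidence from the other side.

Direct differentiation shows that
$Y_m''+(k^2\sinh^2y-2k\epsilon_m)Y_m=O(\Lambda^2)$, so
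$L(UY_m)=O(\Lambda^2)|U|$. To bound $U$ we multiply Eq.~(\ref{U}) by
$\bar U$, integrate across the neck and take the imaginary part. The
boundary terms are $O(k_0)$, and the imaginary part of the bracket
exceeds $k_0\kappa/\lambda$. Hence $\|U\|^2=O(1/\kappa)$. A
superposition of neck solutions with the amplitudes above has a residual
of norm $O(B\Lambda^2\kappa^{-1/2})$.

Between the necks we write the wave moving to the right as
\begin{equation}
\frac{e^{ik(1+\sin x)}}{2i\sqrt{\cos x\,\sinh y}}
\left[e^{ik\sigma}F(\xi-\eta)-e^{-ik\sigma}F(\xi+\eta)\right].
\label{int}
\end{equation}
It vanishes on the inner wall. For any $F$ both terms satisfy the
eikonal and transport equations, so the residual is bounded by $F$, $F'$
and $F''$ without a factor $k$. The choice
$F_0(v)=\sum c_m^+e^{i\epsilon_mv}$ reproduces the waves
$\sum c_m^+e_m^+$ leaving the left neck, and
$F_0(v+u)=e^{ik\ell}F_0(v)$. We set
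\begin{equation}
F(v)=F_0(v)\exp\Big[ik\delta\sum_{j\ge0}g(v-u/2-ju)\Big]. \label{F}
\end{equation}
Then $F^{(p)}=O(B\Lambda^p)$ on bounded intervals, and
\[
F(\xi+u/2)=e^{ik[\ell+\delta g(\xi)]}F(\xi-u/2).
\]
On the outer wall $2\sigma=\ell+\delta g$ and $\eta=u/2+O(\delta)$, so
the two terms of Eq.~(\ref{int}) cancel to leading order. What remains
is $e^{ik(\sin x-\sigma)}h(x)$, where $h$ is supported on the
deformation and $h^{(p)}=O(\delta B\Lambda^{p+1})$. We subtract
$e^{ik[\sin x-\sigma(y)]}h(x)$ times a fixed cutoff in $y$ which is one
near the outer wall and zero near the inner wall. The boundary condition
is then exact. The subtracted term obeys the eikonal equation, so its
residual is $O(k_0\delta B\Lambda^2)=O(B\Lambda^2/\kappa)$.

Outside a fixed interval, $F=F_0$ on the left and $F=F_0e^{ikW}$ on the
right. By Eqs.~(\ref{modes}) and (\ref{K}) the wave reaches the right
neck as $\sum(e^{2ik}Kc^+)_me_m^-$. The wave moving to the left is the
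mirror image, with $c^-$ in place of $c^+$. Equations~(\ref{c}) are
precisely the conditions that these waves match the neck solutions.
Joining all pieces by a fixed partition of unity in $x$ adds a residual
$O(B\Lambda^2)$.

Outside the necks we use the waves (\ref{modes}), whose residual is of
the same order. The incoming wave is multiplied by $\theta$, which
produces $f$. The outgoing waves are multiplied by
$\exp(-\int^{|x|}\mu\,dx/|2\cos x|)$, which cancels the term $ik\mu$.
Their size near the ends is then $O(B/k_0)$, and cutting them off there
costs $O(B)$. We have obtained a function $\psi_a$ which vanishes on the
whole boundary and satisfies
$\|L\psi_a-f\|=O(B\Lambda^2/\kappa)=O(\kappa^{-19/2})$. For any $\phi$
vanishing on the boundary,
\[
{\rm Im}\Big(\bar k\!\int\!\bar\phi L\phi\Big)
=\kappa\|\nabla\phi\|^2+|k|^2\!\int\!(\kappa\rho+\mu)|\phi|^2,
\]
so that $\|\phi\|\le\|L\phi\|/(\kappa|k|\sinh^2y_1)$. With
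$\phi=\psi-\psi_a$ we find
$\|\psi-\psi_a\|=O(\kappa^{-21/2}/k_0)=O(k_0^{-9/16})$. This proves
Eq.~(\ref{main}).

Two consequences deserve discussion. The first concerns lobes far
smaller than a Planck cell, $k_0\delta\to0$. Then $K=1+O(k_0\delta)$,
and each echo tends to that of the integrable billiard. Take a pulse in
mode $m_0$ whose spectrum is flat on the scale $\lambda$. Since
$dP=2\pi P(1-P)\,d\epsilon$, the energy of echo $n\ge1$ is proportional
to
\begin{equation}
\int P^2(1-P)^n\,d\epsilon=\frac1{2\pi n(n+1)}. \label{energy}
\end{equation}
Its mean arrival time is the $k$ derivative of the phase of $S_n$,
averaged with this weight:
\[
\bar t_n=2(n+1)+\frac{n+2}{\lambda}(\ln8k_0+G_n),\qquad
G_n=-\langle{\rm Re}\,\Psi(\tfrac12+i\epsilon)\rangle_n.
\]
Euler's beta integral gives
$\langle e^{2\pi iz\epsilon}\rangle_n=\Gamma(2+iz)\Gamma(n-iz)/\Gamma(n)$.
Its real part is $q_n(z)\,\pi z/\sinh\pi z$ with polynomials $q_1=1$,
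$q_2=q_3=1+z^2$, $q_4=(1+z^2)(1-z^2/6)$ and $q_5=(1+z^2)(1-3z^2/8)$. The
integral representation of $\Psi$ then yields
\[
G_n=\gamma_E+\int_0^\infty\left[\frac{x\,q_n(x/2\pi)}{4\sinh^2(x/2)}
-\frac1{e^x-1}\right]dx,
\]
where $\gamma_E$ is Euler's constant. For $q_n=1$ the integral is 1, and
each further monomial $z^{2j}$ adds $(2j+1)!\,\zeta_R(2j+1)/(2\pi)^{2j}$,
with $\zeta_R$ the Riemann zeta function. Thus $G_1=1.5772$,
$G_2=G_3=1.7599$, $G_4=1.7162$ and $G_5=1.6615$. The period seen on one
side is
\begin{equation}
T_n=\bar t_{n+2}-\bar t_n=\frac2\lambda\,[\ln(k_0A)+C_n], \label{period}
\end{equation}
where $C_n=[(n+4)G_{n+2}-(n+2)G_n]/2$. In particular
\[
C_1=1+\gamma_E+\frac{15\zeta_R(3)}{4\pi^2}=2.03,\qquad C_2=1.63,\qquad
C_3=1.42.
\]
The period shortens by amounts that depend on $\lambda$ alone, and the
horseshoe does not enter. Inserted in Eq.~(\ref{old}) with
$\tau\simeq\ell$, it returns $N\simeq(\ln k_0)/u$ for every billiard in
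this regime, even for $\delta=0$, where there is no horseshoe.

The second consequence is the crossover to classical echoes. Let all
modes carry unit incoming flux, incoherently, and average over a $k$
interval of length $2\pi/\ell$. The flux that is in neither prompt pulse
is $Q={\rm Tr}[(\mathsf rK\mathsf t)^\dagger\mathsf rK\mathsf t]$. Its
distribution over the value of $\epsilon$ at the second neck is
\begin{equation}
dQ=\frac u{2\pi}\,[1-P(\epsilon)]\sum_j|K_j|^2\,
P(\epsilon+2\pi j/u)\,d\epsilon. \label{dQ}
\end{equation}
We use $\int[1-P(\epsilon)]P(\epsilon+d)\,d\epsilon=d/(1-e^{-2\pi d})$
and $K_j=K_{-j}$ to obtain the sum rule
\begin{equation}
Q=\sum_jf_j|K_j|^2,\qquad f_j=\frac j2\coth\frac{2\pi^2j}u,\qquad
f_0=\frac u{4\pi^2}. \label{Q}
\end{equation}
In the harmonic case $|K_j|=|J_j(z)|$ with $z=k\Phi/2$. The Bessel
recurrences give
\[
\frac{dQ}{dz}=2\sum_{j\ge0}(f_{j+1}-f_j)J_jJ_{j+1},\qquad
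\sum_{j\ge l}J_jJ_{j+1}=\frac2z\sum_{i=l+1,\,l+3,\dots}\!\!iJ_i^2>0.
\]
Since $f_j$ is even and strictly convex, summation by parts shows that
$dQ/dz>0$ for $z>0$. The total echo power therefore fixes $k\Phi$
uniquely, without phase information.

For $z\to\infty$, Parseval's identity shows that the moments of
$2\pi j/(uk)$ with weights $|K_j|^2$ approach those of $W'(v)$. Then
$I=\epsilon/k$ is distributed in Eq.~(\ref{dQ}) as in the uniformly
filled lobe. Thus $Q$ grows from the tunneling value $u/4\pi^2$ to the
number $k\Phi/2\pi$ of Planck cells in a lobe. Define the mean period
$\bar T$ of the captured wave as twice the group delay of
$e^{2ik}\mathsf r$, averaged over $dQ$. The density in Eq.~(\ref{dQ}) is
bounded, and ${\rm Re}\,\Psi(\frac12+i\epsilon)-\ln|\epsilon|$ is
integrable. For large $z$ we may therefore average Eq.~(\ref{tcl}) over
the lobe. For small $z$ the average of $-{\rm Re}\,\Psi$ is $G_1$. This
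gives
\begin{equation}
\bar T\simeq\frac2\lambda\ln(e^{1+\gamma_E}kA)\quad(k\Phi\ll1),\qquad
\bar T\simeq\frac2\lambda\ln\frac{e^2uA}{2\pi\Phi}\quad(k\Phi\gg1).
\label{cross}
\end{equation}
By Eq.~(\ref{N}) the second expression is $2\ell N+O(1)$. The leading
term of Eq.~(\ref{old}) is thus recovered for $k\Phi\gg1$, and the
period saturates when $N$ reaches about $(\ln k)/u$.

Equation~(\ref{main}) allows us to go beyond this limit. We regard
$\ell$ and $u$ as known. They are given by the spacing and the width of
the steps (\ref{P}) in the prompt reflection. We send the pulse
$a(k)=e^{-(k-k_0)^2}$ in mode $m_0$, and record the outgoing modes on
the far side until $t_g=10\ln k_0/(3\lambda)$.

This gate isolates $S_0$, as one sees by shifting the $k$ contour in
Eq.~(\ref{main}). On ${\rm Im}\,\epsilon=p>0$, Stirling's formula gives
$|\mathsf t_m|,|\mathsf r_m|=O((\Lambda/k_0)^p)$. The terms with $n\ge2$
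are therefore $O(e^{p\lambda t}k_0^{-7p/2})$ for every $p$, which is
negligible for $t<t_g$. On ${\rm Im}\,\epsilon=-2/5$ we have
$|\mathsf t_m|=O(k_0^{2/5})$. The prompt pulse is therefore
$O(e^{-2\lambda t/5}k_0^{4/5})$, and its part after $t_g$ is
$O(k_0^{-8/15})$. Up to $O(k_0^{-1/2})$ in mean square, the recorded
spectrum is
\begin{equation}
b^R_{m_0-j}=e^{2ik}\,\mathsf t_{m_0-j}\,K_j\,\mathsf t_{m_0}\,a(k).
\label{inv}
\end{equation}

For $j\ge0$ and $0\le{\rm Re}\,k-k_0\le1$ the known factors are bounded
away from zero, and $K$ varies only by $O(\delta)$. We divide by these
factors, average over $k$ and use $K_{-j}=K_j$. Equation~(\ref{K}) then
gives $e^{ik_0W(v)}$, the function that defines the map (\ref{map}),
with root mean square error $O(k_0^{-1/2})$. This holds for any lobe
shape.

In the harmonic case the mean square distance between
$e^{iz\cos\vartheta}$ and $e^{iz'\cos\vartheta}$ is $2-2J_0(z-z')$,
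which is at least a constant times $\min(1,|z-z'|^2)$. Hence $\Phi$ is
found to within $O(k_0^{-3/2})$, and the error of $\nu$ in
Eq.~(\ref{N}) tends to zero whenever
\begin{equation}
k_0^{-3/2}\ll\Phi=O(k_0^{-23/24}). \label{reach}
\end{equation}
The integer $N$ is then obtained exactly, unless the billiard is within
$o(1)$ of a tangency at which $N$ jumps. To resolve level $N$ from the
period one needs $k_0$ at least of order $e^{uN}$. With
Eq.~(\ref{inv}), $k_0\gg e^{2uN/3}$ is enough.

We finally consider the billiard of \cite{demb}. It is not of the form
(\ref{geo}) and its mode numbers are small. What follows is therefore an
estimate, which assumes that Eq.~(\ref{period}) carries over with the
classical constants $\lambda$ and $A$ of that billiard. In units of
$5\,$cm the walls are $Y=e^{-0.161X^2}$ and $Y=0.2-0.1X^2$. Their common
normal in the neck runs from $X=1.707$ to $X=1.926$ and has length
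$0.678$. Both walls are dispersing there, with curvatures $0.170$ and
$0.029$. From
$\cosh^2(u/2)=(1+0.678\times0.170)(1+0.678\times0.029)$ we get
$u=0.72$ and $\lambda=0.534$, that is, $2/\lambda=0.625\,$ns. The
thresholds $\epsilon_m=0$ lie at $4.42\,m\,$GHz, so $m\le4$ in the
experiment.

To estimate $A$ we interpolate the drift speed along the separatrix by
$V_0(1-r^2)/(1+br^2)$. Here $r$ is the distance from the middle in units
of the distance $s_1=1.86$ to a neck. Adiabatic invariance gives
$V_0=[1-(0.678/0.8)^2]^{1/2}=0.53$, and the slope $\lambda$ at the neck
fixes $b=0.07$. A ray turns at the distance $(2|I|/\lambda)^{1/2}$ from
the neck. Integrating its travel time gives Eq.~(\ref{tcl}) with
$A=8\lambda s_1^2e^{-4b/(1+b)}\approx11.5$, or $k_0A\approx53\,m$. The
classical period of $4.67\,$ns reported in \cite{demb}, inserted in the
second formula (\ref{cross}), indicates $k\Phi$ of at most about $0.1$.
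The experiment then lies in the regime of Eq.~(\ref{period}).

Exponential decay, which we attribute to a single resonance taking over,
was reported to begin after about ten periods, or $n\approx20$.
Replacing $\epsilon$ in $G_n$ by its mean $[\Psi(2)-\Psi(n)]/2\pi$ gives
$C_{20}\approx0.6$. The resulting periods are
\begin{center}
\begin{tabular}{lccccc}
\hline
 & $m=1$ & $m=2$ & $m=3$ & $m=4$ & measured \cite{demb}\\
\hline
$T_1$ (ns) & 3.8 & 4.2 & 4.4 & 4.6 & $4.2\pm0.25$ (initial)\\
$T_{20}$ (ns) & 2.9 & 3.3 & 3.6 & 3.7 & $3.3\pm0.25$ (late)\\
\hline
\end{tabular}
\end{center}
The weights of the modes in the measured signal are not known to us, but
the drop of about $0.9\,$ns depends neither on them nor on $A$. No
property of the horseshoe enters the table. This suggests that the value
$7.1$ reflects the wavelength, and that its closeness to 8 is
accidental. The existing data allow a test. After filtering around
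$8.8$ and $17.7\,$GHz, the initial periods should differ by
$(2/\lambda)\ln2\approx0.43\,$ns, whereas Eq.~(\ref{old}) gives no
difference.

In summary, Eq.~(\ref{main}) gives the quantum echoes of a family of
chaotic billiards with a proven error bound, from the tunneling regime
to the classical one. It yields the echo energies, the shortening of the
period and the limit of validity of the relation between period and
horseshoe. Beyond that limit the horseshoe remains measurable, because
the wave converts between modes according to the Melnikov potential. Its
level of development can be recovered exactly even when a lobe occupies
a vanishing fraction of a Planck cell.

\begin{thebibliography}{99}
\bibitem{jung1} C.~Jung, C.~Mej\'{\i}a-Monasterio, and T.~H.~Seligman,
Europhys. Lett. \textbf{55}, 616 (2001).
\bibitem{jung2} C.~Jung, C.~Mej\'{\i}a-Monasterio, O.~Merlo, and
T.~H.~Seligman, New J. Phys. \textbf{6}, 48 (2004).
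\bibitem{demb} C.~Dembowski \textit{et al.}, Phys. Rev. Lett.
\textbf{93}, 134102 (2004); arXiv:nlin/0408046.
\bibitem{fujiie} S.~Fujii\'e and T.~Ramond, Ann. Inst. H. Poincar\'e
Phys. Th\'eor. \textbf{69}, 31 (1998).
\bibitem{bony} J.-F.~Bony, S.~Fujii\'e, T.~Ramond, and M.~Zerzeri,
Ast\'erisque \textbf{405} (2018).
\bibitem{drew} C.~S.~Drew, S.~C.~Creagh, and R.~H.~Tew,
arXiv:nlin/0506009.
\bibitem{hales} R.~Hales and H.~Waalkens, arXiv:0812.0407.
\bibitem{paul} T.~Paul, \textit{\'Echelles de temps pour l'\'evolution
quantique \`a petite constante de Planck}, S\'eminaire \'EDP, \'Ecole
polytechnique (2007--2008).
\bibitem{lablee} O.~Labl\'ee, arXiv:1007.3660.
\bibitem{correia} M.~R.~Correia and V.~Cardoso, arXiv:1802.07735.
\bibitem{bubner} N.~Bubner and R.~Graham, Phys. Rev. A \textbf{43}, 1783
(1991).
\bibitem{iomin} A.~Iomin, S.~Fishman, and G.~M.~Zaslavsky,
arXiv:nlin/0212005.
\bibitem{zaitsev} O.~Zaitsev, arXiv:nlin/0101002, Sec.~3.4.
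\bibitem{mmp} R.~S.~MacKay, J.~D.~Meiss, and I.~C.~Percival, Physica D
\textbf{13}, 55 (1984).
\bibitem{michler} M.~Michler, A.~B\"acker, R.~Ketzmerick,
H.-J.~St\"ockmann, and S.~Tomsovic, Phys. Rev. Lett. \textbf{109},
234101 (2012).
\bibitem{chirikov} B.~V.~Chirikov, Phys. Rep. \textbf{52}, 263 (1979).
\bibitem{delshams} A.~Delshams and R.~Ram\'{\i}rez-Ros, Nonlinearity
\textbf{9}, 1 (1996).
\bibitem{romkedar} V.~Rom-Kedar, Physica D \textbf{43}, 229 (1990).
\bibitem{olver} F.~W.~J.~Olver, Philos. Trans. R. Soc. London A
\textbf{278}, 137 (1975).
\bibitem{dlmf} \textit{NIST Digital Library of Mathematical Functions},
Secs.~12.2, 12.9 and 13.7(ii).
\end{thebibliography}
\end{document}
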